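\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[a4paper,textwidth=15.4cm,textheight=23.2cm,centering]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\GH}{\mathrm{GH}}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\dd}{\,d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\title[Linear spectral almost rigidity]{The optimal rate in spectral almost rigidity on K\"ahler manifolds with positive Ricci lower bound}
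\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $(M^n,\omega)$ be a compact K\"ahler manifold with $\Ric(\omega)\geq\omega$. H.~Wang proved, without a rate, that $M$ is close to complex projective space when the eigenvalue $\lambda_{n^2+3}$ is close to one. We show that the Gromov--Hausdorff distance and the volume deficit are both bounded above and below by dimensional multiples of $\min\{1,\lambda_{n^2+3}-1\}$. If only $\lambda_{n^2+1}$ is close to one, we prove that $M$ is biholomorphic to $\CP^n$, to $\CP^{n-1}\times\CP^1$, or to the quadric threefold, with the same two-sided linear estimate. The index $n^2+1$ cannot be lowered in any dimension. These results come from a linear stability theorem valid for all Hermitian symmetric spaces of compact type.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Eigenvalue pinching and its rate}
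Unless stated otherwise, manifolds are closed and connected. Petersen \cite{Petersen} showed that a Riemannian $m$-manifold with $\Ric\geq(m-1)g$ is close to the unit sphere if its first $m+1$ nonzero eigenvalues are close to $m$. Aubry \cite{Aubry} lowered the number of eigenvalues to $m$ and bounded the Gromov--Hausdorff distance by a dimensional power of the pinching.

On a K\"ahler manifold $(M,g,J,\omega)$ of complex dimension $n$, our conventions are
\[
 \omega(V,W)=g(JV,W),\qquad \Delta f=g^{k\bar l}f_{k\bar l}.
\]
Thus $\Delta$ is half the Laplace--Beltrami operator. Let $\lambda_1\leq\lambda_2\leq\cdots$ be the nonzero eigenvalues of $-\Delta$ on real functions. Every model space below carries its symmetric metric, scaled so that the Ricci form equals the K\"ahler form.

Suppose that $\Ric(\omega)\geq\omega$. Then $\lambda_1\geq1$, and Chu--Wang--Zhang \cite{CWZ} proved that $\lambda_{n^2+3}=1$ only for $\CP^n$. They conjectured the corresponding almost rigidity, and H.~Wang \cite[Theorem~1.1]{Wang} proved it: if $\lambda_{n^2+3}$ is close enough to one, then $M$ is biholomorphic and Gromov--Hausdorff close to $\CP^n$. His theorem gives no rate, and he points out that a power law like Aubry's is not obtained.

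There is a parallel theory for the volume. Zhang \cite{Zhang} proved that $\Vol(M)\leq\Vol(\CP^n)$. Almost equality determines the complex structure, by Y.~Liu's appendix to \cite{Zhang}, and the sharp gap was found by Li--Miao--Zhang \cite{LMZ}. Datar--Seshadri--Song \cite{DSS} showed that almost equality implies Gromov--Hausdorff closeness, again without a rate.

Our first theorem gives the exact order of magnitude in both problems.

\begin{theorem}\label{thm:main}
For each $n\geq2$ there is $C=C(n)$ with the following property. Let $(M^n,\omega)$ be a K\"ahler manifold with $\Ric(\omega)\geq\omega$, and put $\delta=\min\{1,\lambda_{n^2+3}-1\}$. Then
\[
 C^{-1}\delta\leq d_{\GH}(M,\CP^n)\leq C\delta,
 \qquad
 C^{-1}\delta\leq1-\frac{\Vol(M)}{\Vol(\CP^n)}\leq C\delta.
\]
\end{theorem}

The rate is therefore linear, with no logarithmic loss, and it is attained by every such metric.

\subsection{The full noncollapsed range}
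Let $\cM_n$ consist of $\CP^n$, of $\CP^{n-1}\times\CP^1$ and, when $n=3$, of the quadric $Q^3\subset\CP^4$. Wang showed that $n^2+1$ is the least index at which pinching prevents collapse, and that the limit spaces at this index lie in $\cM_n$. He determined the biholomorphism type of the pinched manifolds only when the limit is $\CP^n$. We determine it in all cases and obtain the linear rate throughout this range.

\begin{theorem}\label{thm:range}
For each $n\geq2$ there are $\delta_0(n)>0$ and $C=C(n)$ with the following property. Suppose that $\Ric(\omega)\geq\omega$ and $\delta:=\lambda_{n^2+1}(M,\omega)-1\leq\delta_0$. Then there are $(X,\omega_0)\in\cM_n$ and a biholomorphism $F:X\to M$ such that
\[
 C^{-1}\delta\leq d_{\GH}(M,X)\leq\sup_{X\times X}|d_{F^*\omega}-d_{\omega_0}|\leq C\delta.
\]
Moreover, $F^*\omega\geq(1-C\delta)\omega_0$, and $\norm{F^*\omega-\omega_0}_{L^q}\leq Cq\delta$ whenever $1\leq q\leq(C\delta)^{-1}$. If $\lambda_{n^2+3}\leq1+\delta_0$, then $X=\CP^n$.
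\end{theorem}

At the index $n^2$ even the holomorphic conclusion is false, and it remains false under a lower volume bound; see Proposition~\ref{prop:blowup}.

\subsection{Stability of Hermitian symmetric spaces}
Both theorems are deduced from a local statement.

\begin{theorem}\label{thm:local}
Let $(X^n,\omega_0)$ be a Hermitian symmetric space of compact type with $\Ric(\omega_0)=\omega_0$, and let $N$ be the dimension of its isometry group. There are $\eta,C>0$, depending only on $X$, with the following property. Let $(M^n,\omega)$ be K\"ahler with $\Ric(\omega)\geq\omega$ and $d_{\GH}(M,X)\leq\eta$. Then $v:=1-\Vol(M)/\Vol(X)$ is nonnegative, and the following hold.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.5em]
\item There is a biholomorphism $F:X\to M$ with
\[
 |d_{F^*\omega}-d_{\omega_0}|\leq Cv,\qquad F^*\omega\geq(1-Cv)\omega_0,\qquad
 \norm{F^*\omega-\omega_0}_{L^q}\leq Cqv,
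\]
the last estimate holding for $1\leq q\leq(Cv)^{-1}$.
\item $C^{-1}v\leq d_{\GH}(M,X)\leq Cv$.
\item $C^{-1}v\leq\lambda_k(M,\omega)-1\leq Cv$ for $\min\{N,n^2+1\}\leq k\leq N$.
\end{enumerate}
\end{theorem}

The qualitative theorems of \cite{Wang,DSS} are used to enter the neighborhood covered by Theorem~\ref{thm:local}. We do not reprove them. Since they, and parts of our argument, rely on compactness, the constants are not computed.

The difficulty is that $\theta=\Ric(\omega)-\omega$ is small only in cohomology and may concentrate along a divisor. A maximum principle for the inverse metric gives a pointwise error of square-root size, which the Monge--Amp\`ere equation improves to a linear error in $L^q$. An integral bound does not by itself give a linear bound for distances. For this we average along the isometries that translate a geodesic. The positivity of $\theta$ then supplies one more derivative in the single direction where it is needed.

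The closest work on distances that we know is that of Guo--Song--Sturm \cite{GSS}. Under a Ricci lower bound and an $L^q$ bound for the density, they prove that the distance function depends continuously on the volume form. Their proof uses a square-root $L^1$ estimate for the metric and the segment inequality. Our holomorphic identification rests on the charts of Liu--Sz\'ekelyhidi \cite{LS}, whose work was applied to $\CP^n$ in \cite{DSS}. The Lie-algebraic step in Section~\ref{sec:spectrum} adapts an argument of \cite{CWZ} to currents.

Section~\ref{sec:holo} identifies $M$ with the model and fixes the automorphism. Section~\ref{sec:form} estimates the K\"ahler form, Section~\ref{sec:distance} the distances, and Section~\ref{sec:spectrum} the eigenvalues. Section~\ref{sec:final} completes the proofs and gives the examples.

\section{Holomorphic identification with the model}\label{sec:holo}

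\subsection{The model spaces}
Fix $(X,J_0,g_0,\omega_0)$ as in Theorem~\ref{thm:local}. Let $d_0$ be its distance, $\mu_0$ its normalized volume, and $G$ the identity component of its isometry group. Write $X=X_1\times\dots\times X_m$ and $\omega_0=\sum\omega_{0,i}$ for the decomposition into irreducible factors. Norms of tensors and $L^q$ norms refer to $g_0$ and $\mu_0$ unless indicated. Constants $c,C>0$ depend only on $X$ and may change from line to line.

We use the following classical facts; see \cite{Helgason,Matsushima,Bott}.
\begin{enumerate}[label=(\alph*),leftmargin=2.5em]
\item The harmonic, the parallel, and the $G$-invariant real two-forms all coincide with the span of the $\omega_{0,i}$. Each $X_i$ has an antiholomorphic isometry.
\item The group $G$ acts holomorphically and transitively. For each unit vector at a point $x$ there is a Killing field $\xi$ with this value and with $\nabla\xi(x)=0$. Its orbit through $x$ is a geodesic. These fields form a compact set.
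\item Let $E=\ker(\Delta_0+1)$. For $u\in E$ the field $\nabla^{1,0}u$ is holomorphic, and $u\mapsto J_0\nabla u$ is an isomorphism from $E$ onto the Lie algebra $\mathfrak g$ of $G$. In particular $\dim E=N$.
\item $H^1(X,T_X)=0$.
\end{enumerate}

\subsection{Convergence of complex structures and potentials}
We need the following form of \cite[Theorem~1.4]{LS}.

\begin{theorem}[Liu--Sz\'ekelyhidi]\label{thm:LS}
For each $\varrho>0$ there is $\varrho'=\varrho'(n,\varrho)>0$ with the following property. Let $B(x,1/\varrho')$ be a relatively compact ball in a K\"ahler $n$-fold with $\Ric(\omega)>-\varrho'\omega$, within Gromov--Hausdorff distance $\varrho'$ of the Euclidean ball in $\C^n$ of the same radius. Then $B(x,1)$ has a holomorphic chart that distorts distances by at most $\varrho$, and on this ball $\omega=\ddb\phi$ with $|\phi|\leq C(n)$.
\end{theorem}

\begin{proposition}\label{prop:identify}
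Let $(M_j^n,\omega_j)$ be K\"ahler manifolds with $\Ric(\omega_j)\geq\omega_j$ and $d_{\GH}(M_j,X)\to0$. Along a subsequence there are biholomorphisms $F_j:X\to M_j$ such that
\[
 F_j^*\omega_j=\omega_0-\chi_j+\ddb\varphi_j,
\]
where $\chi_j$ is harmonic, $\chi_j\to0$, and $\norm{\varphi_j}_\infty\to0$.
\end{proposition}

\begin{proof}
\emph{Step 1: limit charts.} Fix a small $\varrho$, and then a radius $r$ so small that Theorem~\ref{thm:LS} applies to $r^{-2}\omega_j$ at every point for large $j$. Cover $X$ by finitely many balls $B(x_\beta,r/10)$ and choose $x_{j,\beta}\to x_\beta$. On $B(x_{j,\beta},r)$ we obtain charts $z_{j,\beta}$, vanishing at the center, and uniformly bounded potentials $\phi_{j,\beta}$. We omit $\beta$ when only one chart is involved.

Since $\Delta_jz_j=0$ and $\Delta_j\phi_j=n$, the Cheng--Yau estimate \cite{CY} gives uniform local Lipschitz bounds. The volume measures converge by \cite{Colding}. By the stability of the Laplacian on balls \cite[Theorem~4.4]{AH}, a subsequence of $(z_j,\phi_j)$ converges locally uniformly, and strongly in $W^{1,2}_{\rm loc}$, to smooth functions $(z,\phi)$ with $\Delta_0z=0$ and $\Delta_0\phi=n$.

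The harmonic map $z$ distorts distances by at most $\varrho r$. If $\varrho$ and $r$ are small, interior estimates make $z$, after rescaling, $C^1$-close to a linear isometry in normal coordinates on $B(x,3r/4)$. It is therefore an embedding there. The open set $z_j(B(x_j,r/2))$ contains $0$ and has no boundary point in $\{|w|<r/3\}$, so it contains this ball. On that ball $z_j^{-1}\to z^{-1}$ uniformly, because $z$ is injective.

Consequently the holomorphic transition maps converge locally uniformly, hence smoothly. The limit charts on $U_\beta=z_\beta^{-1}\{|w|<r/3\}$ define a complex structure $J$ on $X$. Patching the maps $z_{j,\beta}^{-1}\circ z_\beta$ in the usual way gives diffeomorphisms $\Phi_j:X\to M_j$ with $z_{j,\beta}\circ\Phi_j\to z_\beta$ in $C^\infty_{\rm loc}(U_\beta)$. In particular $\Phi_j^*J_j\to J$ smoothly.

\emph{Step 2: the limit is K\"ahler.} The products $z_j^kz_j^l$ are harmonic, so their limits $z^kz^l$ are harmonic. Hence $g_0(dz^k,dz^l)=0$, which means that $g_0$ is Hermitian for $J$. Let $\omega_J$ be its fundamental form.

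View everything in the coordinate ball. Strong Sobolev convergence and the gradient bound give $g_j^{k\bar l}\to g_0^{k\bar l}$ locally in $L^2(dV_{g_j})$. Since $z_j$ is uniformly Lipschitz, Lebesgue measure is at most a fixed multiple of $dV_{g_j}$. Thus $\omega_j\to\omega_J$ almost everywhere along a subsequence. On the other hand, $\omega_j\to\ddb\phi$ as currents, and Fatou's lemma gives $\ddb\phi\geq\omega_J$. The coordinates are $g_0$-harmonic, so
\[
 \tr_{\omega_J}\ddb\phi=g_0^{k\bar l}\phi_{k\bar l}=\Delta_0\phi=n.
\]
It follows that $\ddb\phi=\omega_J$. Hence $\omega_J$ is K\"ahler, and therefore parallel. By (a), $\omega_J=\sum\pm\omega_{0,i}$, and after composing with an isometry we may assume that $J=J_0$.

\emph{Step 3: biholomorphisms.} By (d) and Kuranishi's theorem \cite{Kuranishi}, a complex structure sufficiently close to $J_0$ is carried to $J_0$ by a diffeomorphism, which tends to the identity as the structure tends to $J_0$. Composing $\Phi_j$ with these diffeomorphisms gives biholomorphisms $F_j$. On $U_\beta$ we have
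\[
 F_j^*\omega_j-\omega_0=\ddb f_{j,\beta},\qquad f_{j,\beta}=\phi_{j,\beta}\circ F_j-\phi_\beta\longrightarrow0
\]
locally uniformly. The differences $f_{j,\beta}-f_{j,\beta'}$ are pluriharmonic, so they tend to zero smoothly. Let $f_j=\sum_\beta\rho_\beta f_{j,\beta}$ for a fixed partition of unity. Then $f_j\to0$ uniformly, and $F_j^*\omega_j-\omega_0-\ddb f_j\to0$ smoothly. The Hodge decomposition of the last form completes the proof.
\end{proof}

\subsection{Normalization}
Let $\omega$ be a K\"ahler form on $X$ with $\theta=\Ric(\omega)-\omega\geq0$. Since $[\omega]+[\theta]=[\omega_0]$, we can write
\begin{equation}\label{eq:setup}
 \omega=\omega_0-\chi+\ddb\varphi,\qquad \theta=\chi+\ddb\psi,\qquad
 \chi=\sum_i\epsilon_i\omega_{0,i},\qquad\sup\psi=0.
\end{equation}
Restriction to the factors shows that $0\leq\epsilon_i<1$. Put $\epsilon=\max_i\epsilon_i$. Then $0\leq\chi\leq\epsilon\omega_0$, and the volume deficit $v=1-\prod_i(1-\epsilon_i)^{\dim_\C X_i}$ satisfies
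\begin{equation}\label{eq:volume}
 \epsilon\leq v\leq n\epsilon.
\end{equation}
If $\epsilon=0$, then $\psi=0$. Otherwise $\psi/\epsilon$ is $\omega_0$-plurisubharmonic, and Tian's estimate \cite{Tian} gives $\alpha=\alpha(X)>0$ with $\int e^{-\alpha\psi/\epsilon}\dd\mu_0\leq C$. Therefore
\begin{equation}\label{eq:psi}
 \norm\psi_q\leq Cq\epsilon\quad(q\geq1),\qquad
 \norm{e^{-\psi}}_q\leq e^{C\epsilon}\quad(1\leq q\leq\alpha/\epsilon).
\end{equation}
We have $\Ric(\omega)-\Ric(\omega_0)=\ddb(\varphi+\psi)$, so the additive constant in $\varphi$ can be fixed by
\begin{equation}\label{eq:MA}
 \omega^n=e^{-\varphi-\psi}\omega_0^n.
\end{equation}
Integrating \eqref{eq:MA} shows, for small $\epsilon$, that
\begin{equation}\label{eq:constant}
 \norm\varphi_\infty\leq\osc\varphi+C\epsilon.
\end{equation}

Call $\omega$ \emph{$\zeta$-normalized} if $\Ric(\omega)\geq\omega$, if $\varphi\perp E$ in $L^2(\mu_0)$, and if $\norm\varphi_\infty+\epsilon\leq\zeta$. The orthogonality is the familiar gauge condition of Bando--Mabuchi \cite{BM}.

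\begin{proposition}\label{prop:gauge}
For each $\zeta>0$ there is $\eta>0$ such that, if $(M^n,\omega)$ has $\Ric(\omega)\geq\omega$ and $d_{\GH}(M,X)\leq\eta$, then $F^*\omega$ is $\zeta$-normalized for some biholomorphism $F:X\to M$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:identify} and \eqref{eq:constant}, we may assume that $M=X$ and that $a=\norm\varphi_\infty$ and $\epsilon$ are as small as we wish. For $u\in E$, let $\sigma_u$ be the time-one flow of $\frac12\nabla u$. It is holomorphic, and
\[
 \sigma_u^*\omega_0=\omega_0+\ddb\int_0^1u\circ\sigma_{tu}\dd t.
\]
For $\norm u_2\leq1$ we also have $\sigma_u^*\chi-\chi=\ddb\rho_u$, where $\rho_u$ has mean zero and $\norm{\rho_u}_\infty\leq C\epsilon\norm u_2$. Thus
\[
 \sigma_u^*\omega=\omega_0-\chi+\ddb(u+w_u),\qquad
 \norm{w_u}_\infty\leq a+C\norm u_2(\norm u_2+\epsilon),
\]
with $w_u$ continuous in $u$. Let $P_E$ be the orthogonal projection onto $E$. The map $u\mapsto-P_Ew_u$ sends the ball $\{\norm u_2\leq2a\}$ of $E$ into itself, so it has a fixed point by Brouwer's theorem. For this $u$, the potential $u+w_u$ is orthogonal to $E$ and bounded by $Ca$. Adding a constant preserves the orthogonality, and \eqref{eq:constant} applies again.
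\end{proof}

\section{Linear estimates for the K\"ahler form}\label{sec:form}

In Sections~\ref{sec:form}--\ref{sec:spectrum}, $\omega$ is $\zeta$-normalized, where $\zeta=\zeta(X)$ is decreased finitely many times. Set
\[
 p=4n,\qquad a=\norm\varphi_\infty,\qquad h=\omega-\omega_0.
\]
Let $s_1,\dots,s_n$ be the eigenvalues of $\omega_0$ with respect to $\omega$, and let $S=\sum s_i$. In an $\omega_0$-unitary frame that diagonalizes $\omega$, write $R_{ik}=R_{i\bar ik\bar k}$ for the bisectional curvatures of $\omega_0$. The Einstein equation says that
\begin{equation}\label{eq:einstein}
 R_{ik}=R_{ki},\qquad\sum_kR_{ik}=1.
\end{equation}

\subsection{The trace estimate}
\begin{lemma}\label{lem:trace}
We have $S\leq C$ and $|h|^2\leq Ce^{-2\psi}(a+\epsilon+|\psi|)$.
\end{lemma}

\begin{proof}
From \eqref{eq:setup},
\begin{equation}\label{eq:laplacians}
 \Delta_\omega\varphi\leq n-S+\epsilon S,\qquad\Delta_\omega\psi\geq-\epsilon S.
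\end{equation}
Since $\Ric(\omega)\geq\omega$, the Chern--Lu formula \cite{Lu} gives
\begin{equation}\label{eq:chernlu}
 \Delta_\omega\log S\geq-C_0S,\qquad\Delta_\omega S\geq S-\sum_{i,k}R_{ik}s_is_k.
\end{equation}
We may assume that $\epsilon\leq\frac12$ and $a\leq1$. With $A=2C_0+2$ we then have $\Delta_\omega(\log S-A\varphi)\geq S-An$, and the maximum principle yields $S\leq C$.

By \eqref{eq:MA}, $\prod s_i=e^{\varphi+\psi}$. As $0<s_i\leq C$, it follows that
\begin{equation}\label{eq:variance}
 \sum_i(s_i-1)^2\leq C\sum_i(s_i-1-\log s_i)=C(S-n-\varphi-\psi).
\end{equation}
Using \eqref{eq:einstein} in the second inequality of \eqref{eq:chernlu}, we find a constant $B>0$ with
\[
 \Delta_\omega S\geq n-S-\sum_{i,k}R_{ik}(s_i-1)(s_k-1)\geq n-S-B(S-n-\varphi-\psi).
\]
Put $H=S-n-(B+2)\varphi+B\psi$. Then \eqref{eq:laplacians} gives
\[
 \Delta_\omega H\geq S-n+B\varphi+B\psi-C\epsilon\geq H-C(a+\epsilon).
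\]
Hence $H\leq C(a+\epsilon)$. By \eqref{eq:variance}, $\sum(s_i-1)^2\leq C(a+\epsilon+|\psi|)$. Finally,
\begin{equation}\label{eq:upper}
 s_i^{-1}=e^{-\varphi-\psi}\prod_{k\neq i}s_k\leq Ce^{-\psi},
\end{equation}
and $|h|^2=\sum s_i^{-2}(s_i-1)^2$.
\end{proof}

\subsection{Integral and pointwise bounds}
Let
\[
 Q=\tr_{\omega_0}h-\log\frac{\omega^n}{\omega_0^n}=\sum_i(s_i^{-1}-1+\log s_i).
\]
Since the $s_i^{-1}$ are bounded below, $0\leq Q\leq C|h|^2$. Equation \eqref{eq:MA} becomes
\begin{equation}\label{eq:linearized}
 (\Delta_0+1)\varphi=\tr_{\omega_0}\chi-\psi+Q,
\end{equation}
in which $\tr_{\omega_0}\chi$ is a constant between $\epsilon$ and $n\epsilon$.

\begin{proposition}\label{prop:W2p}
We have $\norm\varphi_\infty+\norm\varphi_{W^{2,2p}}+\norm h_{2p}\leq C\epsilon$ and $\norm Q_p\leq C\epsilon^2$.
\end{proposition}

\begin{proof}
Assume that $8p\zeta\leq\alpha$. Lemma~\ref{lem:trace}, H\"older's inequality and \eqref{eq:psi} give $\norm Q_{2p}\leq C(a+\epsilon)$. The Calder\'on--Zygmund estimate for \eqref{eq:linearized} then gives
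\[
 \norm\varphi_{W^{2,2p}}+\norm h_{2p}\leq C(a+\epsilon),
\]
and so $\norm Q_p\leq C\norm h_{2p}^2\leq C(a+\epsilon)^2$. Now use $\varphi\perp\ker(\Delta_0+1)$ in \eqref{eq:linearized}:
\[
 a\leq C\norm\varphi_{W^{2,p}}\leq C\epsilon+C(a+\epsilon)^2.
\]
For small $\zeta$ this implies $a\leq C\epsilon$, and all the assertions follow.
\end{proof}

In particular $\omega=\omega_0$ if $\epsilon=0$. We assume from now on that $\epsilon>0$.

\begin{proposition}\label{prop:pointwise}
We have
\begin{equation}\label{eq:pointwise}
 e^{-C\epsilon}\omega_0\leq\omega\leq e^{C\epsilon-\psi}\omega_0,
\end{equation}
and $\norm h_q\leq Cq\epsilon$ for $1\leq q\leq\alpha/(2\epsilon)$.
\end{proposition}

\begin{proof}
Let $w=C_1(|h|^2+\epsilon^2)^{1/2}$, with $C_1$ to be chosen, and solve $(1-\Delta_\omega)b=w$. We claim that $\log s_{\max}\leq b$, where $s_{\max}=\max_is_i$.

Let $x$ be a maximum point of the continuous function $\log s_{\max}-b$. Choose $\omega_0$-normal holomorphic coordinates at $x$ that diagonalize $\omega$, with $s_1=s_{\max}$ at $x$. The smooth local function
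\[
 f=\log|dz^1|_\omega^2-\log|dz^1|_{\omega_0}^2
\]
is at most $\log s_{\max}$, with equality at $x$. Thus $f-b$ has a local maximum at $x$. The Bochner formula for the holomorphic form $dz^1$ and $\Ric(\omega)\geq\omega$ give $\Delta_\omega\log|dz^1|_\omega^2\geq1$. Also $\Delta_\omega\log|dz^1|^2_{\omega_0}=\sum_kR_{1k}s_k$ at $x$. Since $|s_k-1|\leq C|h|$, equation \eqref{eq:einstein} gives, at $x$,
\[
 0\geq\Delta_\omega(f-b)\geq-\sum_kR_{1k}(s_k-1)-b+w\geq-C|h|-b+w.
\]
As $\log s_{\max}\leq C|h|$, the claim follows if $C_1$ is large.

Let $\mu_\omega$ be the normalized volume of $\omega$. By Myers' theorem, volume comparison and \cite{LY}, the heat kernel of $\Delta_\omega$ relative to $\mu_\omega$ is at most $C(1+t^{-n})$. Hence
\[
 \norm b_\infty\leq\int_0^\infty e^{-t}\norm{e^{t\Delta_\omega}w}_\infty dt
 \leq C\norm w_{L^{2n}(\mu_\omega)}\int_0^\infty e^{-t}(1+t^{-1/2})\dd t.
\]
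The density $d\mu_\omega/d\mu_0$ is bounded in $L^2(\mu_0)$ by \eqref{eq:psi} and \eqref{eq:MA}. So $\norm b_\infty\leq C\norm w_{4n}\leq C\epsilon$. This proves the lower bound in \eqref{eq:pointwise}. The upper bound follows from the identity in \eqref{eq:upper}. Together they give $|h|\leq C(\epsilon+|\psi|)e^{-\psi}$, and \eqref{eq:psi} gives the $L^q$ estimate.
\end{proof}

\section{Two-sided estimates for distances}\label{sec:distance}

\subsection{The upper bound}
We begin with short distances.

\begin{lemma}\label{lem:holder}
We have $d_\omega\leq Cd_0^{\,1-2n\epsilon/\alpha}$. In particular, $d_0(x,z)\leq\epsilon$ implies $d_\omega(x,z)\leq C\epsilon$.
\end{lemma}

\begin{proof}
By \eqref{eq:pointwise}, the function $f=d_\omega(x,\cdot)$ satisfies $|df|\leq Ce^{-\psi}$ almost everywhere. Let $q=\alpha/\epsilon\geq p$. On a $g_0$-ball $B_r$, Morrey's inequality with the fixed exponent $p>2n$, followed by H\"older's inequality, gives
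\[
 \osc_{B_r}f\leq Cr\Bigl(\frac1{\mu_0(B_{2r})}\int_{B_{2r}}|df|^q\dd\mu_0\Bigr)^{1/q}\leq Cr^{1-2n/q}.
\]
The last assertion holds because $\epsilon^{-2n\epsilon/\alpha}$ is bounded.
\end{proof}

\begin{proposition}\label{prop:distance}
We have $|d_\omega-d_0|\leq C\epsilon$ on $X\times X$.
\end{proposition}

\begin{proof}
The inequality $d_\omega\geq d_0-C\epsilon$ follows from \eqref{eq:pointwise}. For the other one, fix $x,y$ and put $\ell=d_0(x,y)$. By (b) there is a Killing field $\xi$, taken from a fixed compact set, whose flow $\sigma_t$ satisfies $\sigma_\ell(x)=y$, and with $|\xi(x)|=1$. Let $Y=J_0\xi$. Since $\xi$ is real holomorphic, $[\xi,Y]=0$ and
\begin{equation}\label{eq:xiY}
 2\,\ddb f(\xi,Y)=(\xi^2+Y^2)f
\end{equation}
for every smooth $f$. Fix $\kappa\in C_c^\infty(\R)$ with $\kappa\geq0$ and $\kappa=1$ on $[0,\operatorname{diam}(X,d_0)]$, and define
\[
 \cA f=\int_\R\kappa(t)\,f\circ\sigma_t\dd t.
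\]
This operator commutes with $\Delta_0$, $\xi$ and $Y$, and it is uniformly bounded on $L^q$ and $W^{2,q}$. Integration by parts in $t$ gives
\begin{equation}\label{eq:along}
 \norm{\xi^2\cA f}_q\leq C\norm f_q\qquad(1\leq q\leq\infty).
\end{equation}

\emph{Step 1: a derivative of the averaged defect potential.} We show that
\begin{equation}\label{eq:Ypsi}
 \norm{Y\cA\psi}_p\leq C\epsilon.
\end{equation}
From $\ddb\psi\geq-\epsilon\omega_0$ and \eqref{eq:xiY} we obtain $Y^2\cA\psi\geq-w$, where $w=C\epsilon+|\xi^2\cA\psi|$. By \eqref{eq:psi} and \eqref{eq:along}, $\norm w_p\leq C\epsilon$. If a function $f$ on $[-1,1]$ satisfies $f''\geq-w$ with $w\geq0$, then Taylor's formula at the two endpoints gives
\[
 |f'(0)|\leq|f(-1)|+|f(0)|+|f(1)|+\int_{-1}^1w\dd s.
\]
Apply this to $\cA\psi$ along each flow line of $Y$, and take $L^p$ norms. The Jacobians of the flow are uniformly bounded above and below for times in $[-1,1]$. Since $\norm{\cA\psi}_p\leq C\epsilon$, we get \eqref{eq:Ypsi}.

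\emph{Step 2: the linear part of the potential.} Write $\varphi=\varphi_1+\varphi_2$, where $\varphi_2$ has mean zero and $\Delta_0\varphi_2=Q-\int Q\dd\mu_0$. Proposition~\ref{prop:W2p} and \eqref{eq:linearized} give
\[
 \norm{\varphi_2}_{W^{2,p}}\leq C\epsilon^2,\qquad\norm{\varphi_1}_{W^{2,p}}\leq C\epsilon,\qquad
 \Delta_0\varphi_1=\mathrm{const}-\varphi-\psi.
\]
Therefore
\[
 \Delta_0(Y\cA\varphi_1)=-Y\cA\varphi-Y\cA\psi+[\Delta_0,Y]\cA\varphi_1.
\]
The commutator has order two and bounded coefficients. By \eqref{eq:Ypsi}, the right side is $O(\epsilon)$ in $L^p$. Thus $Y\cA\varphi_1$ is $O(\epsilon)$ in $W^{2,p}$, and hence in $C^1$, because $p>2n$. Together with \eqref{eq:along} for $q=\infty$, this yields
\begin{equation}\label{eq:xray}
 \norm{\cA(\xi^2+Y^2)\varphi_1}_\infty\leq C\epsilon.
\end{equation}

\emph{Step 3: choice of a nearby orbit.} With the constant of \eqref{eq:pointwise}, the function
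\[
 \mathsf e=|\xi|_\omega^2-e^{-C\epsilon}|\xi|^2
\]
is nonnegative. By \eqref{eq:setup}, \eqref{eq:xiY} and \eqref{eq:xray},
\[
 \cA\mathsf e\leq C\epsilon+C\cA|\ddb\varphi_2|.
\]
The last term is $O(\epsilon^2)$ in $L^p$. The $g_0$-ball of radius $\epsilon$ about $x$ has measure at least $c\epsilon^{2n}$, so it contains a point $z$ where this term is at most $C\epsilon^{2-2n/p}\leq C\epsilon$. Since $\mathsf e\geq0$,
\[
 \int_0^\ell\mathsf e(\sigma_tz)\dd t\leq\cA\mathsf e(z)\leq C\epsilon.
\]
Along this orbit $|\xi|=|\xi(z)|\leq1+C\epsilon$. Hence
\[
 d_\omega(z,\sigma_\ell z)\leq\frac12\int_0^\ell\bigl(1+|\xi|_\omega^2(\sigma_tz)\bigr)\dd t\leq\ell+C\epsilon.
\]
Finally $d_0(\sigma_\ell z,y)=d_0(z,x)\leq\epsilon$, and Lemma~\ref{lem:holder} at the two endpoints gives $d_\omega(x,y)\leq\ell+C\epsilon$.
\end{proof}

\subsection{The lower bound}
A lower bound for $d_{\GH}$ must take every correspondence into account. We use the mean square distance from a point, which is constant on $X$.

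\begin{proposition}\label{prop:GHlower}
If $\zeta$ is small, then $d_{\GH}\bigl((X,\omega),(X,\omega_0)\bigr)\geq c\epsilon$.
\end{proposition}

\begin{proof}
For $y$ outside the cut locus of $x$, let $\gamma_{xy}:[0,1]\to X$ be the minimizing $g_0$-geodesic from $x$ to $y$. For a real $(1,1)$-form $\beta$, put
\[
 K\beta(x)=\int_X\int_0^1\beta(\dot\gamma_{xy},J_0\dot\gamma_{xy})\dd t\dd\mu_0(y).
\]
Since $\Ric(g_0)\geq0$, the injective map $y\mapsto\gamma_{xy}(t)$ has Jacobian at least $t^{2n}$ for $0<t\leq1$. Thus
\[
 |K\beta(x)|\leq C\norm\beta_p\int_0^1t^{-2n/p}\dd t\leq C\norm\beta_p.
\]
So evaluation of $K\beta$ at a base point $o$ is represented by a form in $L^{p'}$. Moreover $K\beta(\sigma o)=K(\sigma^*\beta)(o)$ for $\sigma\in G$, and $G$ acts continuously on $L^{p'}$. Hence $K$ maps bounded subsets of $L^p$ to bounded equicontinuous families.

The average of $h$ over $G$ is invariant and cohomologous to $h$, so it equals $-\chi$ by (a). Consequently
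\begin{equation}\label{eq:meanK}
 \int_XKh\dd\mu_0=-K\chi(o)=-\sum_i\epsilon_i\int_Xd_{X_i}(o_i,y_i)^2\dd\mu_0(y)\leq-c\epsilon.
\end{equation}

Suppose that the proposition fails. Then there are $j^{-1}$-normalized metrics $\omega_j$, with distances $d_j$, and Borel maps $f_j:(X,d_0)\to(X,d_j)$ that have distortion $o(\epsilon_j)$ and $o(\epsilon_j)$-dense image. Here and in Section~\ref{sec:spectrum}, $\epsilon_j$ denotes the value of $\epsilon$ for $\omega_j$. By Proposition~\ref{prop:distance}, a subsequence of $f_j$ converges uniformly to an isometry of $(X,d_0)$. Therefore $\nu_j=(f_j)_*\mu_0\to\mu_0$ weakly.

By homogeneity, $m_0=\int d_0(x,y)^2\dd\mu_0(y)$ does not depend on $x$. The properties of $f_j$ give
\[
 \int_Xd_j(x,y)^2\dd\nu_j(x)=m_0+o(\epsilon_j),
\]
uniformly in $y$. On the other hand, bounding $d_j(x,y)^2$ by the $\omega_j$-energy of $\gamma_{xy}$ gives
\[
 \int_Xd_j(x,y)^2\dd\mu_0(y)\leq m_0+Kh_j(x).
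\]
Integrate the first relation against $\mu_0$ and the second against $\nu_j$. This shows that $\int Kh_j\dd\nu_j\geq-o(\epsilon_j)$. The functions $Kh_j/\epsilon_j$ are bounded and equicontinuous by Proposition~\ref{prop:W2p}, so the same inequality holds with $\mu_0$ in place of $\nu_j$. This contradicts \eqref{eq:meanK}.
\end{proof}

\section{Splitting of the critical eigenvalue}\label{sec:spectrum}

\subsection{The first variation}
For a real $(1,1)$-form $\beta=i\beta_{k\bar l}\,dz^k\wedge d\bar z^l$ and a $(1,0)$-vector $V$, write $\beta[V]=\beta_{k\bar l}V^k\overline{V^l}$. Gradients, contractions and covariant derivatives in this section refer to $g_0$.

\begin{lemma}\label{lem:variation}
For $u\in E$ and $V=\nabla^{1,0}u$,
\[
 \int_X\theta[V]\dd\mu_0=\int_Xu\,\ip h{\ddb u}\dd\mu_0+O(\epsilon^2\norm u_2^2).
\]
\end{lemma}

\begin{proof}
Put $f=\tr_{\omega_0}h$. The definition of $Q$ gives $\theta=-h-\ddb f+\ddb Q$. After two integrations by parts, the last term contributes $O(\norm Q_1\norm u_2^2)=O(\epsilon^2\norm u_2^2)$. Since $V$ is holomorphic and $\nabla_kV^k=-u$,
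\[
 \int_X(\ddb f)[V]\dd\mu_0=\int_Xu\,V^kf_k\dd\mu_0.
\]
Closedness of $h$ gives $f_k=g_0^{i\bar l}\nabla_ih_{k\bar l}$. Another integration by parts yields
\[
 \int_Xu\,V^kf_k\dd\mu_0=-\int_Xh[V]\dd\mu_0-\int_Xu\,\ip h{\ddb u}\dd\mu_0.
\]
Combining these identities proves the lemma.
\end{proof}

The next lemma is the infinitesimal form of \cite[Lemma~3.3]{CWZ}. We include a short proof.

\begin{lemma}\label{lem:transitive}
A Lie subalgebra $\mathfrak a\subset\mathfrak g$ of dimension greater than $n^2$ spans every tangent space of $X$.
\end{lemma}

\begin{proof}
Suppose that its values at $x$ span a subspace $W$ of real dimension $l<2n$. The subalgebra $\mathfrak h$ of fields vanishing at $x$ acts faithfully on $T_xX$ by skew-Hermitian maps. It preserves $W$, and hence $W^\perp$. For a unit vector $e\in W^\perp$, the space $\mathfrak he$ lies in $W^\perp\cap e^\perp$, and the annihilator of $e$ embeds in $\mathfrak u(n-1)$. Thus
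\[
 \dim\mathfrak a=l+\dim\mathfrak h\leq l+(2n-l-1)+(n-1)^2=n^2.\qedhere
\]
\end{proof}

\subsection{Comparison with the volume deficit}
\begin{proposition}\label{prop:spectrum}
Let $k=\min\{N,n^2+1\}$. If $\zeta$ is small, then
\[
 1+c\epsilon\leq\lambda_k(\omega)\leq\lambda_N(\omega)\leq1+C\epsilon.
\]
\end{proposition}

\begin{proof}
The density $\rho=\omega^n/\omega_0^n=e^{-\varphi-\psi}$ satisfies $\rho\geq e^{-C\epsilon}$ and $\norm{\rho-1}_2\leq C\epsilon$. Also $|\partial f|_\omega^2\leq e^{C\epsilon}|\partial f|^2$ by \eqref{eq:pointwise}. The $\omega$-Rayleigh quotient on the fixed $(N+1)$-dimensional space $\R\oplus E$ is therefore at most $1+C\epsilon$. This proves the upper bound.

Suppose that the lower bound fails. Then there are $j^{-1}$-normalized metrics $\omega_j$ with $\lambda_k(\omega_j)-1=o(\epsilon_j)$. Since $\lambda_1(\omega_j)\geq1$, the same holds for each of the first $k$ eigenvalues. Choose corresponding eigenfunctions, orthonormal for the normalized volume. They are uniformly bounded and uniformly Lipschitz for $\omega_j$, by the standard estimates in \cite[Lemma~2.2]{Wang}. By Lemma~\ref{lem:holder}, a subsequence converges uniformly to functions $u_1,\dots,u_k$ that are orthonormal in $L^2(\mu_0)$.

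Fix one of these sequences. Denote it by $u^j\to u$, and its eigenvalues by $\lambda^j$. For a fixed smooth $w$, the bound $S\leq C$ gives
\begin{equation}\label{eq:expansion}
 \Delta_{\omega_j}w=\Delta_0w-\ip{h_j}{\ddb w}+O(|h_j|^2).
\end{equation}
Passing to the limit in
\begin{equation}\label{eq:weak}
 \int_Xu^j(\Delta_{\omega_j}w+\lambda^jw)\rho_j\dd\mu_0=0
\end{equation}
shows that $u\in E$. Now take $w=u$ in \eqref{eq:expansion} and \eqref{eq:weak}. Since $\norm{h_j}_4\leq C\epsilon_j$ and $u^j\rho_j\to u$ in $L^2$, we obtain
\[
 (\lambda^j-1)\int_Xu^ju\rho_j\dd\mu_0=\int_Xu\,\ip{h_j}{\ddb u}\dd\mu_0+o(\epsilon_j).
\]
The left side is $o(\epsilon_j)$. Lemma~\ref{lem:variation} therefore gives
\begin{equation}\label{eq:null}
 \int_X\theta_j[\nabla^{1,0}u_l]\dd\mu_0=o(\epsilon_j)\qquad(1\leq l\leq k).
\end{equation}

The closed nonnegative forms $\theta_j/\epsilon_j$ have mass
\[
 \epsilon_j^{-1}\int_X\tr_{\omega_0}\theta_j\dd\mu_0=\epsilon_j^{-1}\tr_{\omega_0}\chi_j\in[1,n].
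\]
A subsequence converges weakly to a closed positive current $T\neq0$. By \eqref{eq:null}, the nonnegative measures $T[\nabla^{1,0}u_l]$ vanish. The Cauchy--Schwarz inequality for $T$ then shows that each $J_0\nabla u_l$ belongs to
\[
 \mathfrak a=\{\xi\in\mathfrak g:\iota_\xi T=0\}.
\]
As in \cite[Lemma~2.3]{CWZ}, this is a Lie subalgebra. Indeed, $dT=0$ gives $\mathcal L_\xi T=0$ for $\xi\in\mathfrak a$, and so $\iota_{[\xi,\xi']}T=\mathcal L_\xi\iota_{\xi'}T-\iota_{\xi'}\mathcal L_\xi T=0$ for $\xi,\xi'\in\mathfrak a$.

Since $\dim\mathfrak a\geq k$, either $\mathfrak a=\mathfrak g$ or Lemma~\ref{lem:transitive} applies. In both cases $\mathfrak a$ spans every tangent space. Every smooth vector field is then locally a combination of elements of $\mathfrak a$ with smooth coefficients. Hence $T=0$, a contradiction.
\end{proof}

\section{Almost rigidity and sharp examples}\label{sec:final}

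\subsection{Proofs of the main theorems}
\begin{proof}[Proof of Theorem~\ref{thm:local}]
Choose $\zeta$ small enough for Sections~\ref{sec:form}--\ref{sec:spectrum}, and take $\eta$ and $F$ from Proposition~\ref{prop:gauge}. By \eqref{eq:volume}, $v$ is nonnegative and comparable to $\epsilon$. If $\epsilon=0$, then $F^*\omega=\omega_0$ and all the assertions hold. Otherwise (i) follows from Propositions~\ref{prop:pointwise} and~\ref{prop:distance}, (ii) from Propositions~\ref{prop:distance} and~\ref{prop:GHlower}, and (iii) from Proposition~\ref{prop:spectrum}.
\end{proof}

We now state the two qualitative inputs. Part (i) is \cite[Corollary~5.5]{Wang}, in the sequential form given in Section~5.3 of that paper. Part (ii) is \cite[Theorem~1]{DSS}.

\begin{theorem}[Wang; Datar--Seshadri--Song]\label{thm:inputs}
Let $n\geq2$, and let $(M_j^n,\omega_j)$ be K\"ahler manifolds with $\Ric(\omega_j)\geq\omega_j$.
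\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.5em]
\item If $\lambda_{n^2+1}(\omega_j)\to1$, a subsequence converges in the Gromov--Hausdorff sense to a member of $\cM_n$. If $\lambda_{n^2+3}(\omega_j)\to1$, the limit is $\CP^n$.
\item If $\Vol(M_j)\to\Vol(\CP^n)$, then $d_{\GH}(M_j,\CP^n)\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
By Theorem~\ref{thm:inputs}(i), we can choose $\delta_0$ so that $d_{\GH}(M,X)\leq\eta(X)$ for some $X\in\cM_n$, with $X=\CP^n$ if $\lambda_{n^2+3}\leq1+\delta_0$. The values of $N$ for the three models are $n^2+2n$, $n^2+2$ and $10$, so $N\geq n^2+1$ in each case. Theorem~\ref{thm:local}(iii) shows that $v$ is comparable to $\delta$. Parts (i) and (ii) of that theorem give the estimates. The constants depend only on $n$ because $\cM_n$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\eta=\eta(\CP^n)$. If $d_{\GH}(M,\CP^n)\leq\eta$, apply Theorem~\ref{thm:local} with $k=n^2+3\leq n^2+2n$. Here $\lambda_k-1$ is bounded, so it is comparable to $\delta$. If $d_{\GH}(M,\CP^n)>\eta$, Theorem~\ref{thm:inputs} and Zhang's inequality bound $\delta$ and the volume deficit below by positive dimensional constants. Both are at most one, and the distance is bounded by Myers' theorem. The three quantities are therefore comparable in this case too.
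\end{proof}

\subsection{Sharpness}
The metrics $(1+\delta)^{-1}\omega_0$ on a model satisfy the Ricci inequality and have $\lambda_1=\dots=\lambda_N=1+\delta$. Thus every small value of $\delta$ occurs, and the lower bounds show that the linear rate cannot be improved. The product $\CP^{n-1}\times\CP^1$ shows, as in \cite{CWZ}, that the index in Theorem~\ref{thm:main} is optimal.

Wang's collapsing metrics \cite[Theorem~1.2]{Wang} show that the metric conclusion of Theorem~\ref{thm:range} fails at the index $n^2$. They live on $\CP^{n-1}\times\CP^1$, so they leave the holomorphic conclusion untouched. The following example uses Calabi's ansatz \cite{Calabi} to show that this conclusion fails as well.

\begin{proposition}\label{prop:blowup}
For each $n\geq2$, the blow-up of $\CP^n$ at a point carries K\"ahler metrics $\omega_j$ with $\Ric(\omega_j)\geq\omega_j$, with volumes bounded away from zero, and with $\lambda_{n^2}(\omega_j)\to1$.
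\end{proposition}

\begin{proof}
Put $P(\tau)=(n+\tau)^{n-1}$. For $b\in[0,1]$ define
\[
 r(\tau)=\tau+(1-b)\Bigl(\frac{1+\tau}{1+b}\Bigr)^j,\qquad-1\leq\tau\leq b.
\]
The integral $\int_{-1}^brP\dd\tau$ is positive for $b=1$, and it is negative for $b=0$ when $j$ is large. Choose $b=b_j\in(0,1)$ for which it vanishes, and set
\[
 \Theta(\tau)=-\frac1{P(\tau)}\int_{-1}^\tau rP\dd\tau'.
\]
The function $r$ increases from $-1$ to $1$. Hence $\Theta>0$ on $(-1,b)$, it vanishes at both endpoints, and $\Theta'(-1)=1$, $\Theta'(b)=-1$.

On $\C^n\setminus\{0\}$ let $t=\log|z|^2$, and define $\tau(t)\in(-1,b)$ by $d\tau/dt=\Theta(\tau)$ and $\tau(0)=0$. The endpoint conditions are Calabi's conditions for
\[
 \omega_j=(n+\tau)\,\ddb t+\Theta\,i\partial t\wedge\bar\partial t
\]
to extend as a smooth K\"ahler form on the blow-up. Its determinant is $P\Theta e^{-nt}$, and $(P\Theta)'=-rP$. Therefore
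\[
 \Ric(\omega_j)-\omega_j=(r-\tau)\,\ddb t+(r'-1)\Theta\,i\partial t\wedge\bar\partial t\geq0.
\]
On circle-invariant functions, the volume measure is a fixed multiple of the product of $P\dd\tau$ with the volume of $\CP^{n-1}$. Since $b_j>0$, the volumes are bounded below.

Let $u$ be the pullback of an eigenfunction of eigenvalue one on $\CP^{n-1}$. The normalized form there is $n\,\ddb t$, so $\Delta u=-nu/(n+\tau)$. Moreover $\Delta\tau=(P\Theta)'/P=-r$, and the gradients of $u$ and $\tau$ are orthogonal. It follows that
\[
 (\Delta+1)\tau=\tau-r,\qquad(\Delta+1)\bigl((n+\tau)u\bigr)=(\tau-r)u.
\]
The functions $\tau$ and $(n+\tau)u$ span a space of dimension $n^2$, with uniformly nondegenerate Gram matrix in a fixed basis. Since $r-\tau\to0$ in $L^2$, we have $\norm{(\Delta+1)f}_{L^2}\leq o(1)\norm f_{L^2}$ on this space. Thus at least $n^2$ eigenvalues tend to one.
\end{proof}

The blow-up is not homogeneous, so it is not biholomorphic to a member of $\cM_n$. Theorem~\ref{thm:range} therefore covers exactly the range of indices in which its conclusions hold. We do not classify the singular and collapsed limits that occur at the index $n^2$.

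\end{document}
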